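# A one-page proof of the approximate leave-one-out bound for the elastic net

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auddy, Zou, Rahnama Rad and Maleki bounded the error of approximate leave-one-out cross-validation (ALO) for elastic-net generalized linear models in terms of the number of unstable coordinates. We give a short proof of a stronger form of their theorem. The exact and approximate updates solve linear equations of the same form, and testing both against one reference vector gives a three-term identity for the error. Cauchy–Schwarz and two standard Gaussian tail bounds finish the proof. A separate final section uses the same identity to obtain unconditional consistency in linear regression.

## 1. The theorem

Let $(x_i,y_i)$, $i\le n$, be independent observations, and let $X\in\mathbb R^{n\times p}$ have rows $x_i^\top$. Put $\tau=\lambda(1-\eta)$ and $\mu=2\lambda\eta$. The elastic-net estimator is
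$$
\hat\beta=\arg\min_\beta\ \sum_{j=1}^n\ell(y_j\mid x_j^\top\beta)+\tau\|\beta\|_1+\frac\mu2\|\beta\|^2 ,
$$
and $\hat\beta_{/i}$ is the minimizer with term $i$ omitted. Let $g\in\partial\|\hat\beta\|_1$ and $g_{/i}\in\partial\|\hat\beta_{/i}\|_1$ be the subgradients in the two optimality conditions.

Write $\dot\ell_j(\beta)$ and $\ddot\ell_j(\beta)$ for the derivatives of $\ell(y_j\mid\cdot)$ at $x_j^\top\beta$. The vectors $\dot\ell_{/i}(\beta)$ and $\ddot\ell_{/i}(\beta)$ collect these over $j\ne i$. Unmarked norms are Euclidean or operator norms.

Let $S=\operatorname{supp}\hat\beta$. The exact and approximate held-out predictions are
$$
z_i=x_i^\top\hat\beta_{/i},\qquad \tilde z_i=x_i^\top\hat\beta+\dot\ell_i(\hat\beta)\,Q_i,
$$
where
$$
Q_i=x_{i,S}^\top\Big(\mu I+\sum_{j\ne i}\ddot\ell_j(\hat\beta)\,x_{j,S}x_{j,S}^\top\Big)^{-1}x_{i,S},
$$
and $Q_i=0$ if $S$ is empty. For a test loss $\phi$, set
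$$
\mathrm{LO}=\frac1n\sum_i\phi(y_i,z_i),\qquad \mathrm{ALO}=\frac1n\sum_i\phi(y_i,\tilde z_i).
$$
This is the ALO formula of [1]. Indeed, by Sherman–Morrison the leverage used there is $H_{ii}=\ddot\ell_iQ_i/(1+\ddot\ell_iQ_i)$, so $(\dot\ell_i/\ddot\ell_i)H_{ii}/(1-H_{ii})=\dot\ell_iQ_i$.

**Standing assumptions** (from A1–A3 and A5 of [1]).

- $x_i\sim N(0,\Sigma)$ with $\|\Sigma\|\le C_X/p$, and $n=\gamma_0p$ with $p\ge2$.
- $\ell(y\mid\cdot)$ is convex and $C^2$, and $\phi(y,\cdot)$ is $C^1$.
- $0<\eta<1$ and $0<\lambda\le\lambda_{\max}$.

For $L\ge1$, let $\mathcal A_L$ be the event that, for every $i$ and every $\theta$ on the segment $[\hat\beta,\hat\beta_{/i}]$,
$$
|\dot\ell_i(\hat\beta)|\le L,\qquad \|\ddot\ell_{/i}(\theta)\|_\infty\le L,\qquad \|\ddot\ell_{/i}(\theta)-\ddot\ell_{/i}(\hat\beta_{/i})\|\le L\|\theta-\hat\beta_{/i}\| .
$$
Assumption A4 of [1] imposes such bounds on a whole neighbourhood of these segments. We use only its consequence
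$$
\mathbb P(\mathcal A_L)\ge1-q_n-\check q_n-\bar q_n\quad\text{for some }L=\mathrm{PolyLog}(n). \tag{1}
$$

Let $\Phi$ be the maximum of $|\dot\phi(y_i,z)|$ over all $i$ and all $z$ between $z_i$ and $\tilde z_i$. Finally, for thresholds $\kappa_0,\kappa_1>0$, the stable coordinates of [1] are
$$
\begin{aligned}
\mathcal B_{0,i}&=\{k:\ |g_k|\le1-\kappa_0,\ |g_{/i,k}|\le1-\kappa_0\},\\
\mathcal B_{1,i,+}&=\{k:\ |\hat\beta_k|>\kappa_1,\ |\hat\beta_{/i,k}|>\kappa_1,\ \hat\beta_k\hat\beta_{/i,k}>0\}.
\end{aligned}
$$

**Theorem A** ([1, Theorem 3.2]). *Assume (1) and $\Phi\le\mathrm{PolyLog}(n)$. Let $1\le d_n\le p/C$ for a large constant $C$. Suppose that $\max_i|(\mathcal B_{0,i}\cup\mathcal B_{1,i,+})^c|\le d_n$ with probability at least $1-\tilde q_n$. Then*
$$
|\mathrm{ALO}-\mathrm{LO}|\le\frac{\mathrm{PolyLog}(n)}{\lambda^3\eta^3(1\wedge\lambda\eta)^3}\sqrt{\frac{d_n}{n\lambda\eta}}+\frac{d_n\mathrm{PolyLog}(n)}{n\lambda^2\eta^2}+\sqrt{\frac{\mathrm{PolyLog}(n)}{n\lambda\eta}} \tag{2}
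$$
*with probability at least $1-(n+1)e^{-p}-(n+2)p^{-d_n}-2(q_n+\check q_n+\bar q_n+\tilde q_n)$.*

We have stated the hypotheses as the proof in [1] uses them. That proof invokes convexity of $\ell$ and the bound on $\dot\phi$, although the printed list of assumptions omits them. Some bound on $\dot\phi$ must enter, because the left side of (2) scales with $\phi$. We have also corrected three misprints: a missing absolute value on $\dot\ell_i$ in A4, an $\ddot\ell_i$ for $\ddot\ell_{/i}$ in A4, and $\tilde q_n$ for $1-\tilde q_n$.

Our version needs no thresholds. With $\operatorname{sign}0=0$, let
$$
T_i=\{k:\operatorname{sign}\hat\beta_k\ne\operatorname{sign}\hat\beta_{/i,k}\}.
$$

**Theorem 1.** *For each $d\in[1,p]$ there is an event $\mathcal G_d$ of probability at least $1-e^{-p}-np^{-d}$ such that, on $\mathcal G_d\cap\mathcal A_L\cap\{\max_i|T_i|\le d\}$,*
$$
\max_i|\tilde z_i-z_i|\le\frac{CL^4}{(\lambda\eta)^3}\sqrt{\frac{d\log p}{p}} . \tag{3}
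$$
*The constant $C$ depends only on $C_X$, $\gamma_0$ and $\lambda_{\max}$.*

**Theorem 1 implies Theorem A.** On $\mathcal B_{0,i}$ both estimators vanish, and on $\mathcal B_{1,i,+}$ they have the same sign. Hence $T_i\subseteq(\mathcal B_{0,i}\cup\mathcal B_{1,i,+})^c$, and we may take $d=d_n$. The mean value theorem gives
$$
|\mathrm{ALO}-\mathrm{LO}|\le\Phi\max_i|\tilde z_i-z_i|.
$$
Since $(1\wedge\lambda\eta)^3\sqrt{\lambda\eta}\le\sqrt{\lambda_{\max}}$, (3) bounds this by the first term of (2) alone. The failure probability is at most $e^{-p}+np^{-d_n}+q_n+\check q_n+\bar q_n+\tilde q_n$. ∎

## 2. Previous work and what is new

The ALO formula comes from Rahnama Rad and Maleki [5], who proved its accuracy for smooth penalties; see also [8]. I know of three approaches to nonsmooth penalties when $n$ and $p$ are proportional.

- **Auddy et al. [1]** prove Theorem A by smoothing the $\ell_1$ norm. They control the diverging curvature of the smoothed penalty through repeated block inversions. They then apply the Hanson–Wright inequality over all candidate active sets (§3.5 and §§5.2–5.6 of [1]).
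- **Bellec [2, 3]** proves $\mathbb E|\mathrm{ALO}-\mathrm{LO}|=O(n^{-1/2})$ for general strongly convex penalties when $\dot\ell$ is bounded and Lipschitz. The proof differentiates the estimator in $X$, disintegrates the Gaussian law over the fibres of the optimality conditions, and uses a weighted second-order Stein inequality. Square loss with Gaussian noise is treated separately by rotational invariance.
- **Lin et al. [4]** treat block penalties under global smoothness and likelihood conditions. Up to logarithms, they show that $O(\sqrt n)$ blocks change status, and that refitting on the full-data active set approximates LO within $O(n^{-1/2})$. Their proof uses proximal geometry and conditional anti-concentration.

The results of [2–4] need no stability hypothesis and cover more penalties. As stated, they do not contain Theorem A. That theorem combines an arbitrary response law with only local control of the loss, allows $\lambda\eta\to0$, and has a $p^{-d_n}$ tail.

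**The contribution here is the proof in Section 3.** It uses no smoothing, block inversion, Hanson–Wright inequality, derivative of the estimator, or Stein formula. Its only quoted probabilistic result is the standard bound on the norm of a Gaussian matrix. It also strengthens Theorem A:

- Only actual sign changes are counted.
- For small $\lambda\eta$, the factor $(\lambda\eta)^{-13/2}$ improves to $(\lambda\eta)^{-3}$.
- The design may be sub-Gaussian (see the remark after the proof).

Using the independence of $x_i$ from the leave-one-out Hessian is a classical idea [5, 6], also used in [1]. The stability bound from strong convexity and our estimate of the curvature term are likewise standard. The new step is to keep the subgradient difference as a slack vector and eliminate it, outside $T_i$, by identity (9).

## 3. Proof of Theorem 1

### Two Gaussian facts

An $n\times p$ standard Gaussian matrix has norm above $\sqrt n+\sqrt p+t$ with probability at most $e^{-t^2/2}$ [7, Theorem II.13]. So with $K=\sqrt{C_X}(\sqrt{\gamma_0}+3)$, we have $\|X\|\le K$ with probability at least $1-e^{-p}$.

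Next, let $\Gamma$ be an $m\times p$ matrix independent of $x\sim N(0,\Sigma)$, with $m\ge d$. With probability at least $1-p^{-d}$,
$$
\max_{|J|\le d}\|(\Gamma x)_J\|^2\le4\nu^2d\log(2mp),\qquad \nu^2=C_X\|\Gamma\|^2/p. \tag{4}
$$
To see this, condition on $\Gamma$ and fix $J$ of size $\lfloor d\rfloor$. The vector $(\Gamma x)_J$ is centred Gaussian with covariance at most $\nu^2I$, so $\mathbb E\exp(\|(\Gamma x)_J\|^2/4\nu^2)\le2^{d/2}$. Markov's inequality and a union bound give failure probability at most $m^d\,2^{d/2}(2mp)^{-d}\le p^{-d}$.

### Step 1. Both updates solve the same kind of equation

Fix $i$ and abbreviate
$$
x=x_i,\quad b=\hat\beta_{/i},\quad s=\dot\ell_i(\hat\beta),\quad R=\operatorname{supp}b,\quad T=T_i .
$$
Let $Z$ be $X$ without row $i$, and put $M(a)=\mu I+Z^\top\operatorname{diag}(a)Z$.

We claim that each of $z_i$ and $\tilde z_i$ equals $x^\top\hat\beta+x^\top w$ for a triple $(a,w,\xi)$ satisfying
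$$
M(a)w+\xi=sx,\qquad w^\top\xi\ge0, \tag{5}
$$
$$
\xi=0\ \text{ on }R\setminus T,\qquad w=0\ \text{ on }R^c\setminus T. \tag{6}
$$

*For $z_i$*, take
$$
w=b-\hat\beta,\qquad \xi=\tau(g_{/i}-g),\qquad a=\int_0^1\ddot\ell_{/i}(\hat\beta+tw)\,dt .
$$
The equation in (5) is the difference of the optimality conditions
$$
Z^\top\dot\ell_{/i}(b)+\mu b+\tau g_{/i}=0,\qquad Z^\top\dot\ell_{/i}(\hat\beta)+sx+\mu\hat\beta+\tau g=0 .
$$
The inequality in (5) is monotonicity of the subdifferential. Outside $T$ the signs of $b$ and $\hat\beta$ agree, which gives (6).

*For $\tilde z_i$*, take
$$
a=\ddot\ell_{/i}(\hat\beta),\qquad w_S=s\,(M(a)_{SS})^{-1}x_S,\qquad w_{S^c}=0,\qquad \xi=sx-M(a)w .
$$
Then $x^\top w=sQ_i$ and $\xi_S=0$, so $w^\top\xi=0$. Outside $T$ the sets $S$ and $R$ agree, which gives (6).

Put $a^0=\ddot\ell_{/i}(b)$. On $\mathcal A_L\cap\{\|X\|\le K\}$ we have $\|x\|,\|Z\|\le K$ and $\mu I\preceq M(a)\preceq CL\,I$. Both triples then satisfy
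$$
\|w\|\le KL/\mu,\qquad \|\xi\|\le CL^2/\mu,\qquad \|a-a^0\|\le KL^2/\mu . \tag{7}
$$
The first bound holds because (5) gives $\mu\|w\|^2\le s\,x^\top w$. The second follows from $\xi=sx-M(a)w$ and $\mu\le2\lambda_{\max}$. The third follows from $\|a-a^0\|\le L\|b-\hat\beta\|$ and the first bound for the triple of $z_i$.

### Step 2. One reference vector

Let $M_0=M(a^0)$. Let $G$ be the inverse of $(M_0)_{RR}$, padded with zeros to size $p\times p$. Define
$$
v=Gx,\qquad r=x-M_0v .
$$
Then $v$ vanishes outside $R$, and $r$ vanishes on $R$.

The stacked vector $(v,r,Zv)$ equals $\Gamma x$, where $\Gamma$ stacks $G$, $I-M_0G$ and $ZG$. This matrix has $m=2p+n-1$ rows and **depends only on the observations other than $i$**.

Let $\mathcal G_d$ be the event that $\|X\|\le K$ and that (4) holds for this pair $(\Gamma,x)$ for each $i$. Then $\mathbb P(\mathcal G_d)\ge1-e^{-p}-np^{-d}$. The rest of the proof is deterministic.

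On the event in the theorem, $\|G\|\le1/\mu$ and $\|M_0\|\le CL$, so $\|\Gamma\|\le CL/\mu$. Inequality (4) is uniform in $J$, so it applies to the random set $T$ and to singletons. Therefore
$$
\|v_T\|,\ \|r_T\|,\ \|Zv\|_\infty\ \le\ \delta:=\frac{CL}{\mu}\sqrt{\frac{d\log p}{p}} . \tag{8}
$$

### Step 3. The identity

Take either triple. Multiply $x=M_0v+r$ by $w^\top$, multiply $sx=M(a)w+\xi$ by $v^\top$, and subtract. By (6) and the supports of $v$ and $r$, we have $r_kw_k=v_k\xi_k=0$ for $k\notin T$. Hence
$$
\boxed{\,x^\top w-s\,x^\top v=r_T^\top w_T-v_T^\top\xi_T+\sum_{j\ne i}(a^0_j-a_j)(Zv)_j(Zw)_j\,} \tag{9}
$$
Cauchy–Schwarz, (8) and (7) now give
$$
|x^\top w-s\,x^\top v|\le\delta\big(\|w\|+\|\xi\|+K\|a-a^0\|\,\|w\|\big)\le C\delta L^3/\mu^2 .
$$
Thus $z_i$ and $\tilde z_i$ both lie within $C\delta L^3/\mu^2$ of the same number, $x^\top\hat\beta+s\,x^\top v$. Since $\mu=2\lambda\eta$, this proves (3). ∎

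The proof of Theorem 1, and hence of Theorem A, is complete.

**Remark (sub-Gaussian designs).** It suffices to assume $\mathbb Ee^{u^\top x_i}\le e^{C_X\|u\|^2/(2p)}$ for all $u$. A union bound over $1/4$-nets of the two unit spheres gives $\mathbb P(\|X\|>K)\le9^{n+p}e^{-pK^2/(8C_X)}$, which is at most $e^{-p}$ for a large constant $K$. For (4), take an independent standard Gaussian vector $h\in\mathbb R^J$ and note that
$$
\mathbb Ee^{\|(\Gamma x)_J\|^2/4\nu^2}=\mathbb Ee^{h^\top(\Gamma x)_J/(\sqrt2\nu)}\le\mathbb Ee^{\|h\|^2/4}=2^{|J|/2}.
$$
Nothing else in the proof changes.

## 4. Complement: unconditional consistency in linear regression

For isotropic Gaussian linear regression, [1] shows by the convex Gaussian minimax theorem that $d_n$ can be taken of order $p^{11/12}$. This gives $|\mathrm{ALO}-\mathrm{LO}|\to0$ at rate $p^{-1/24}$, up to logarithms.

Identity (9) also gives this consistency directly, at rate $p^{-1/2}$. Rates of this order are already known from [2–4]. Counting near-threshold coordinates appears in [1, 4], and the use of anti-concentration for a fit with one coefficient fixed at zero appears in [4].

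In this section $\lambda$ and $\eta$ are fixed, and $L$ is polylogarithmic. We write $A\lesssim B$ for $A\le C(\log p)^CB$ when $p$ is large. Constants may depend on all fixed parameters. Define the margins of the full fit, and their counting function, by
$$
\omega_k=|\hat\beta_k|+\tau(1-|g_k|),\qquad N(\varepsilon)=\#\{k:\omega_k\le\varepsilon\}.
$$

**Proposition 2.** *There is a deterministic $\varepsilon_p\lesssim p^{-1/2}$ such that, on $\mathcal G_2\cap\mathcal A_L$, every $i$ satisfies*
$$
|\tilde z_i-z_i|\lesssim\frac{|T_i|}p+\frac1{\sqrt p},\qquad |T_i|\le2N(\varepsilon_p).
$$

*Proof.* By (4) with $d=2$, every entry of $v$, $r$ and $Zv$ is $\lesssim p^{-1/2}$ in absolute value. Put $\rho=\sqrt{(|T|+1)/p}$, so that $\|v_T\|,\|r_T\|\lesssim\rho$.

For either triple, set $\bar w=w-sv$ and $\bar\xi=\xi-sr$. Then
$$
M(a)\bar w+\bar\xi=h:=sZ^\top\operatorname{diag}(a^0-a)Zv .
$$
By (7), $\|h\|\lesssim p^{-1/2}\le\rho$, and hence $\|\bar\xi\|\lesssim\rho+\|\bar w\|$. Since $r_kv_k=0$ for all $k$,
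$$
|r^\top w|+|v^\top\xi|=|r_T^\top\bar w_T|+|v_T^\top\bar\xi_T|\lesssim\rho(\rho+\|\bar w\|). \tag{10}
$$
Using $w^\top\xi\ge0$, we get
$$
\mu\|\bar w\|^2\le\bar w^\top h-\bar w^\top\bar\xi\le\bar w^\top h+s(r^\top w+v^\top\xi)\lesssim\rho(\rho+\|\bar w\|).
$$
Thus $\|\bar w\|,\|\bar\xi\|\lesssim\rho$. By (10), the first two terms on the right of (9) are $\lesssim\rho^2$ in absolute value. The third is $\lesssim p^{-1/2}$. This proves the first claim.

For the second claim, use the triple of $z_i$ and let $k\in T$. If $\hat\beta_k\ne0$, then $\omega_k=|\hat\beta_k|\le|w_k|$. If $\hat\beta_k=0$, then $|g_{/i,k}|=1$, so $\omega_k\le|\xi_k|$. Hence
$$
\|\omega_T\|\le\|w_T\|+\|\xi_T\|\lesssim\rho .
$$
If $T$ is nonempty, the average of $\omega_k^2$ over $T$ is therefore $\lesssim1/p$. So at least half of these margins are at most a suitable $\varepsilon_p\lesssim p^{-1/2}$. ∎

**Corollary 3.** *Suppose that $y_i\mid x_i\sim N(x_i^\top\beta^*,\sigma^2)$ with $\sigma>0$ fixed, that $\|\beta^*\|^2=O(p)$, and that $\Sigma\succeq c_XI/p$ with $c_X>0$ fixed. Let $\ell(y\mid z)=(y-z)^2/2$. Then, with probability tending to one,*
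$$
\max_i|T_i|\lesssim\sqrt p,\qquad\max_i|\tilde z_i-z_i|\lesssim p^{-1/2}.
$$
*If $|\dot\phi(y,z)|$ grows at most polynomially in $(y,z)$, then also $|\mathrm{ALO}-\mathrm{LO}|\lesssim p^{-1/2}$.*

*Proof.* The $y_i$ are i.i.d. centred Gaussians with variance bounded above and below. So for suitable constants, the event $\mathcal E=\{\|X\|\le K,\ cp\le\|y\|^2\le Cp\}$ has probability tending to one.

*The event $\mathcal A_L$.* Comparing the objective with its value at zero gives $\mu\|\hat\beta_{/i}\|^2\le\|y\|^2$. Since $x_i$ is independent of $\hat\beta_{/i}$, Gaussian tails give
$$
\max_i(|y_i|+|z_i|)\le C\sqrt{\log p} \tag{11}
$$
with probability tending to one. For the triple of $z_i$ we have $z_i-y_i=s+x^\top w$, and $s\,x^\top w\ge0$ by (5). Hence $|s|\le|z_i-y_i|$. As $\ddot\ell=1$, (11) implies $\mathcal A_L$ with $L=C\sqrt{\log p}$.

*Small margins are rare.* Fix $k$. Let $X_k$ be column $k$ of $X$, and let $X_{-k}$ consist of the other columns. For $u\in\mathbb R^n$, let $\beta(u)$ be the elastic-net fit of $u$ on $X_{-k}$, with residual $\psi(u)=u-X_{-k}\beta(u)$. Its optimality condition is
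$$
X_{-k}^\top\psi(u)\in\mu\beta(u)+\tau\,\partial\|\beta(u)\|_1 .
$$
This has two consequences.

1. Monotonicity gives $\|\psi(u)-\psi(u')\|^2\le(\psi(u)-\psi(u'))^\top(u-u')$, so $\psi$ is 1-Lipschitz.
2. On $\mathcal E$ we have $\mu\|\beta(y)\|\le K\|\psi(y)\|$. Thus $\|y\|\le(1+K^2/\mu)\|\psi(y)\|$, and so $\|\psi(y)\|\ge c'\sqrt p$.

The residual of the full fit is $\psi(y-X_k\hat\beta_k)$, and its inner product with $X_k$ is $\mu\hat\beta_k+\tau g_k$. By the Lipschitz property, on $\mathcal E$,
$$
\big|\,|X_k^\top\psi(y)|-\tau\big|\le(K^2+\mu)|\hat\beta_k|+\tau(1-|g_k|)\le C\omega_k .
$$

Now condition on $(X_{-k},y)$, which fixes $\psi(y)$. The entries of $X_k$ are then independent Gaussians with variance
$$
\big((\Sigma^{-1})_{kk}+(\beta_k^*)^2/\sigma^2\big)^{-1}\ge c''/p .
$$
So whenever $\|\psi(y)\|\ge c'\sqrt p$, the conditional density of $X_k^\top\psi(y)$ is bounded by a constant. It follows that $\mathbb P(\mathcal E\cap\{\omega_k\le\varepsilon\})\le C\varepsilon$.

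Summing over $k$ and applying Markov's inequality gives $N(\varepsilon_p)\le p\,\varepsilon_p\log p\lesssim\sqrt p$ with probability tending to one. Proposition 2 now gives both displayed bounds. Together with (11), they give $\Phi\lesssim1$ when $\dot\phi$ grows polynomially. ∎

## References

1. A. Auddy, H. Zou, K. Rahnama Rad and A. Maleki. *Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers (extended version).* arXiv:2310.17629. Short version: AISTATS 2024, PMLR 238, 2377–2385.
2. P. C. Bellec. *Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I.* arXiv:2501.02624.
3. P. C. Bellec. *Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties.* arXiv:2611.21877.
4. H. Lin, S. Liu, A. Maleki, V. Mirrokni, C. Shang, D. P. Woodruff, H. Yang and W. Zhang. *On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions.* arXiv:2610.27502.
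5. K. Rahnama Rad and A. Maleki. *A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation.* J. R. Stat. Soc. Ser. B 82 (2020), 965–996.
6. N. El Karoui, D. Bean, P. J. Bickel, C. Lim and B. Yu. *On robust regression with high-dimensional predictors.* Proc. Natl. Acad. Sci. USA 110 (2013), 14557–14562.
7. K. R. Davidson and S. J. Szarek. *Local operator theory, random matrices and Banach spaces.* In Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 317–366.
8. S. Wang, W. Zhou, H. Lu, A. Maleki and V. Mirrokni. *Approximate leave-one-out for fast parameter tuning in high dimensions.* ICML 2018.
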